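\documentclass[11pt,reqno]{amsart}
\usepackage[vmargin=2cm,hmargin=2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\title{Ranks of Overpartitions: A Sharp Sturm Bound for Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{exa}{Example}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\ol}{\overline}
\newcommand{\hw}{\widehat w}
\numberwithin{equation}{section}
\allowdisplaybreaks
\begin{document}
\begin{abstract}
Let $\ol N(a,c,n)$ count the overpartitions of $n$ with rank congruent to $a$ modulo $c$. We determine the eventual sign of every integer linear combination of these numbers, apart from a six-dimensional space of combinations coming from the moduli up to $6$. If the coefficients are bounded by $H$, this sign is attained for all $n\ge Cc^4\log^2(cH)$, where $C$ is absolute. The bound is essentially best possible. For prime $c$, the latest sign change occurs at $\sqrt n=\frac{c(c-1)}{8\pi}(\log H+O(\log c))$, and even two unions of residue classes can change places as late as $n=c^{4+o(1)}$. We prove the corresponding results for the rank and the crank of ordinary partitions.
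\end{abstract}
\maketitle

\section{Introduction and statement of results}
\subsection{Motivation}
Let $p(n)$ be the number of \textit{partitions} of $n$, that is, of ways to write $n$ as an unordered sum of positive integers. To explain Ramanujan's congruences for $p(n)$ modulo $5$ and $7$, Dyson \cite{Dyson} proposed sorting partitions by their \textit{rank}, the difference between the largest part and the number of parts. The identities he predicted were established by Atkin and Swinnerton-Dyer \cite{ASD}. The \textit{crank} of Andrews and Garvan \cite{AG,Garvan} accounts for the congruence modulo $11$ as well.

If one copy of each part size is allowed to carry an overline, we obtain the \textit{overpartitions} of Corteel and Lovejoy \cite{CL}, counted by $\ol p(n)$. Their rank is defined in the same way \cite{Lovejoy}. We write $\ol N(a,c,n)$ for the number of overpartitions of $n$ whose rank is $a$ modulo $c$.

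Identities such as Dyson's are rare, whereas inequalities are plentiful. Those conjectured by Andrews and Lewis \cite{AL} for the modulus $3$ were settled by Kane \cite{Kane} and Bringmann \cite{B}, and Mao \cite{Mao} found others for the modulus $10$. For overpartitions, Ji, Zhang and Zhao \cite{JZZ} conjectured among other things that
\begin{equation}\label{JZZ}
\ol N(1,10,n)+\ol N(2,10,n)\ge \ol N(3,10,n)+\ol N(4,10,n)
\end{equation}
for all $n$. Ciolan \cite{C1} proved this by applying the circle method to the transformation laws of Bringmann and Lovejoy \cite{BJoy}. His estimates give \eqref{JZZ} for $n\ge1030$, and a computation covers the remaining $n$. The comparison of two single residue classes, for fixed $c$ and sufficiently large $n$, was carried out by Bringmann and Kane \cite{BK} for the rank and odd $c$, by Zapata Rol\'on \cite{ZR} for the crank, and by Ciolan \cite{C2} for overpartitions.

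In these works the point from which an inequality holds is either found separately in each case or left unspecified. For identities and congruences between modular forms, the valence formula and Sturm's theorem \cite{Sturm} say in advance how many coefficients need to be checked. It is natural to ask for the same here. \textit{How many values of $n$ decide an arbitrary linear inequality between rank counts modulo $c$?}

We show that the answer is about $c^4$. This may be unexpected, since the rank is typically of size $\sqrt n$ and so is already spread over all residue classes when $n$ is about $c^2$. The additional factor is arithmetic. The eventual sign is that of a single cyclotomic integer, which can be exponentially small in $c$. Its Galois conjugates are the coefficients of the competing terms, and they cannot all be small.

We first fix notation and state the results. Section \ref{Strategy} describes the method and collects three lemmas. In Section \ref{Asymptotics} we prove an asymptotic formula which is uniform on the unit circle. Section \ref{Ineqs} deduces the bound for inequalities and shows that it is sharp.

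\subsection{Notation and preliminaries}
We treat the three statistics together. Let $\cN(m,n)$ be the number of overpartitions of $n$ with rank $m$, or of partitions of $n$ with rank $m$, or of partitions of $n$ with crank $m$. For the crank we use the customary values $\cN(\pm1,1)=-\cN(0,1)=1$. Let $\cN(a,c,n)$ be the sum of $\cN(m,n)$ over $m\equiv a\pmod c$, and put
\[A(\theta;n):=\sum_{m\in\Z}\cN(m,n)e^{2\pi im\theta}.\]
Since $\cN(m,n)=\cN(-m,n)$, this is a real, even, $1$-periodic function of $\theta$.

Let $P(q):=\prod_{k\ge1}(1-q^k)^{-1}$ and $\ol P(q):=P(q)^2/P(q^2)$. With $q=e^{-t}$ and $0<\theta\le\frac12$, the standard generating functions (see \cite{ASD,Garvan,Lovejoy}) all take the form
\begin{equation}\label{GenFun}
\sum_{n\ge0}A(\theta;n)q^n=G(q)\Lambda(\theta,t),\qquad \Lambda(\theta,t):=\sum_{k\in\Z}(-1)^ke^{-sk^2t}K(kt),
\end{equation}
where
\begin{equation}\label{Kernel}
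K(u):=\frac{(1-\cos2\pi\theta)\cosh(\epsilon u)}{\cosh u-\cos2\pi\theta}=\frac{\sin^2(\pi\theta)\cosh(\epsilon u)}{\sinh\left(\frac u2+\pi i\theta\right)\sinh\left(\frac u2-\pi i\theta\right)}.
\end{equation}
The function $G$, the numbers $s$ and $\epsilon$, and the other constants we shall need are as follows.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|ccccccccc}
&G&s&\epsilon&g&\sigma&\gamma&\kappa&\theta_0&d_0\\\hline
\text{overpartition rank}&\ol P&1&0&\pi^2/4&0&1/\sqrt{4\pi}&3&1/6&7\\
\text{partition rank}&P&3/2&1/2&\pi^2/6&1/24&1/\sqrt{2\pi}&2&1/12&13\\
\text{partition crank}&P&1/2&1/2&\pi^2/6&1/24&1/\sqrt{2\pi}&2&(2-\sqrt3)/4&15
\end{array}
\]
In each case $d_0$ is the least positive integer with $1/d_0<\theta_0$. We set $\nu:=n-\sigma$ and, for integers $r\ge0$,
\[\beta_r(\theta):=g-2\pi^2(2r+1)\theta+4\pi^2s\theta^2,\qquad b(\theta):=4\gamma\sqrt\pi\tan(\pi\theta)\cos(2\pi\epsilon\theta).\]
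Thus $b(\theta)=2\tan\pi\theta$ for overpartitions and $b(\theta)=2\sqrt2\sin\pi\theta$ for partitions.

For $0\le\theta\le\theta_0$ let $\lambda(\theta):=2\sqrt{\beta_0(\theta)}$. In the three cases this equals
\[\pi(1-4\theta),\qquad \pi\sqrt{2/3}\,(1-6\theta),\qquad \pi\sqrt{2/3}\,\sqrt{1-12\theta+12\theta^2}.\]
The function $\lambda$ is concave and decreasing, with $\lambda'(0)=-\mu$, where $\mu:=2\pi^2/\sqrt g$. From these formulas we also read off that
\begin{equation}\label{theta0}
\lambda_*:=\lambda(\theta_0)=\frac{2\sqrt g}{\kappa},\qquad\text{and}\qquad\beta_0(\theta)\le\frac g{\kappa^2}\quad\text{for }\theta_0\le\theta\le\theta_0+\frac16.
\end{equation}

By a \textit{weight modulo} $c\ge2$ we mean an even function $w\colon\Z\to\Z$ of period $c$. We put
\[E_w(n):=\sum_{a=0}^{c-1}w(a)\cN(a,c,n),\qquad \|w\|:=\sum_{a=0}^{c-1}|w(a)|,\qquad \hw\Big(\frac jc\Big):=\sum_{a=0}^{c-1}w(a)e^{\frac{2\pi iaj}c}\in\R.\]
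Because $\cN(a,c,n)=\cN(-a,c,n)$, every homogeneous linear inequality with integer coefficients between the counts modulo $c$ can be written, after doubling, as $E_w(n)\ge0$. For $w\ne0$, let $\theta_w$ be the least $j/c\ge0$ with $\hw(j/c)\ne0$.

We call $w$ \textit{balanced} if $\hw(0)=0$. We call it \textit{exceptional} if it is balanced and is a linear combination of functions of period less than $d_0$. The exceptional weights for all moduli together span a space of finite dimension, which is $6$ for overpartitions. If $c\ge d_0$ is prime, then only $w=0$ is exceptional.

Unless stated otherwise, all constants in this paper, implied or not, are absolute and effectively computable.

\subsection{Statement of results}
Our analytic input is the following formula.

\begin{Thm}\label{ThmAsymp}
Let $\cR(\theta)$ be the set of $r\ge0$ with $\beta_r(\theta)>g/\kappa^2$. Uniformly for $0<\theta<\theta_0$ and $n\ge1$, we have
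\[A(\theta;n)=\frac{b(\theta)}{\sqrt\nu}\sum_{r\in\cR(\theta)}\cosh\left(2\sqrt{\beta_r(\theta)\nu}\right)+O\big(ne^{\lambda_*\sqrt\nu}\big).\]
Uniformly for $\theta_0\le\theta\le\frac12$, we have $A(\theta;n)\ll ne^{\lambda_*\sqrt\nu}$.
\end{Thm}

\begin{rem}
For a fixed rational $\theta$, much finer expansions are known \cite{B,C1,ZR}, and the terms above correspond to their terms with $k=1$. What we need is an error that does not depend on the denominator of $\theta$.
\end{rem}

The next two theorems are our main results.

\begin{Thm}\label{ThmSturm}
There is a constant $C$ with the following property. Let $w$ be a weight modulo $c$ which is not exceptional, and put $B:=\|w\|/|\hw(\theta_w)|$. Then
\begin{equation}\label{sign}
\sgn E_w(n)=\sgn\hw(\theta_w)
\end{equation}
for all $n\ge Cc^2\log^2(cB)$. If $|w(a)|\le H$ for all $a$, then \eqref{sign} holds for all
\[n\ge Cc^4\log^2(cH).\]
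\end{Thm}

For a prime $c\ge d_0$ and $H\ge1$, let $T(c,H)$ be the least $T$ such that, for every balanced weight $w$ modulo $c$ with $|w|\le H$, the sign of $E_w(n)$ is constant for $n\ge T$.

\begin{Thm}\label{ThmSharp}
Let $c$ be a sufficiently large prime, and put $\Delta:=\lambda(1/c)-\lambda(2/c)$.
\begin{enumerate}[\rm(i)]
\item Uniformly for $H\ge1$, we have
\[\sqrt{T(c,H)}=\frac{c-1}{2\Delta}\big(\log H+O(\log c)\big).\]
The factor $\frac{c-1}{2\Delta}$ is $\frac{c(c-1)}{8\pi}$ for the overpartition rank, $\frac{c(c-1)}{4\pi\sqrt6}$ for the partition rank, and $\frac{c^2}{4\pi\sqrt6}+O(c)$ for the crank.
\item We have
\[\frac{c^4}{\log^2c}\ll T(c,1)\ll c^4\log^2c.\]
More precisely, there are sets $S,S'\subset\{1,\dots,\frac{c-1}2\}$ of equal size for which
\[\sum_{a\in S}\cN(a,c,n)-\sum_{a\in S'}\cN(a,c,n)\]
fails to have its eventual sign at some $n\gg c^4/\log^2c$.
\end{enumerate}
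\end{Thm}

Theorem \ref{ThmSturm} gives at once the analogue of Sturm's theorem.

\begin{Cor}\label{CorSturm}
Let $w$ be a weight modulo $c$ with $|w|\le H$, and let $T:=\lceil Cc^4\log^2(cH)\rceil$.
\begin{enumerate}[\rm(i)]
\item If $w$ is not exceptional, then $E_w(n)\ge0$ holds throughout an arithmetic progression if and only if it holds for $n=T$ and for the terms of the progression below $T$.
\item If $E_w(n)=0$ for a single $n\ge T$, then $w$ is exceptional. In particular, every linear identity with integer coefficients between the numbers $\ol N(a,c,n)$ that holds for infinitely many $n$ comes from the moduli up to $6$.
\end{enumerate}
\end{Cor}

Special inequalities set in much earlier. Part (i) below makes the orderings of \cite{BK,C2,ZR} quantitative for $c\ge d_0$.

\begin{Cor}\label{CorOrder}
There are constants $C'$ and $N_0$ such that the following hold for every $c\ge d_0$.
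\begin{enumerate}[\rm(i)]
\item If $n\ge C'c^2\log^2c$, then $\cN(0,c,n)>\cN(1,c,n)>\dots>\cN(\lfloor c/2\rfloor,c,n)$.
\item If $n\ge N_0$, then the numbers $\cN(a,c,n)$, for $0\le a<c$, are not all equal.
\end{enumerate}
\end{Cor}

\begin{exa}
The inequality \eqref{JZZ} corresponds to the weight modulo $10$ with $w(\pm1)=w(\pm2)=1$, $w(\pm3)=w(\pm4)=-1$ and $w(0)=w(5)=0$. Here $\theta_w=\frac1{10}$ and $\hw(\frac1{10})=2\sqrt5>0$, in agreement with \cite{C1}.
\end{exa}

\begin{exa}
Let $c\ge d_0$ be a prime with $c\equiv1\pmod4$, and let $w$ be the Legendre symbol. By Gauss's theorem $\hw(1/c)=\sqrt c$. Hence, once $n$ exceeds a constant multiple of $c^2\log^2c$, each of the three statistics is more often a quadratic residue modulo $c$ than a non-residue.
\end{exa}

\begin{rem}
We do not treat the exceptional weights. Their behavior is different: the signs can depend on the residue class of $n$, and identities do occur. For overpartitions see \cite{C1,C2,JZZ,LO}. The results there for the modulus $6$ show that $d_0=7$ cannot be lowered. We do not claim that the values $13$ and $15$ are optimal, and we have not computed a numerical value of $C$.
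\end{rem}

\section{Strategy of the proof}\label{Strategy}
Fourier inversion modulo $c$ gives
\begin{equation}\label{Fourier}
E_w(n)=\frac1c\sum_{j=0}^{c-1}\hw\Big(\frac jc\Big)A\Big(\frac jc;n\Big).
\end{equation}
For general $j/c$, the size and sign of $A(j/c;n)$ depend on Kloosterman sums. We avoid these altogether. As $w$ takes integer values, the frequencies that occur in \eqref{Fourier} form complete Galois orbits. Unless $w$ is exceptional, one of them is therefore smaller than $\theta_0$, and in that range only the singularity at $q=1$ matters.

\subsection{Circle method}
We use a single major arc, in the manner of Wright. For ranks and cranks this approach was taken in \cite{BD,DM}. We choose the radius to suit the second largest singularity of $G$, and not the largest. Let $n$ be large and put $t_0:=\kappa^{-1}\sqrt{g/\nu}$, so that
\begin{equation}\label{saddle}
\nu t_0+\frac g{\kappa^2t_0}=\lambda_*\sqrt\nu.
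\end{equation}
By \eqref{GenFun} and Cauchy's formula,
\begin{equation}\label{Cauchy}
A(\theta;n)=\frac1{2\pi i}\int_{t_0-\pi i}^{t_0+\pi i}G(e^{-t})\Lambda(\theta,t)e^{nt}\,dt.
\end{equation}
We write $\rho:=\RE(1/t)$. The \textit{major arc} is the part of the path on which $|t|\le\kappa t_0$. There we have
\begin{equation}\label{rho}
1\le\frac1{\kappa^2t_0}\le\rho\le\frac1{t_0}.
\end{equation}
On the remaining part, the \textit{minor arc}, we have $\rho<1/(\kappa^2t_0)$.

\subsection{Modular transformation laws}
The only modularity we use is that of Dedekind's eta function.

\begin{Lem}\label{LemG}~
\begin{enumerate}[\rm(i)]
\item For any $t$ with $\rho\ge\frac1{10}$, we have $G(e^{-t})=\gamma\sqrt t\,e^{g/t-\sigma t}\big(1+O(e^{-g\rho})\big)$.
\item On the minor arc, we have $G(e^{-t})\ll e^{g/(\kappa^2t_0)}$.
\end{enumerate}
\end{Lem}

\begin{proof}
Part (i) follows from $\ol P(q)=P(q)^2/P(q^2)$ and the classical formula
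\[P(e^{-t})=\sqrt{\frac t{2\pi}}\,e^{\frac{\pi^2}{6t}-\frac t{24}}P\big(e^{-4\pi^2/t}\big).\]

For (ii), put $\tau=it/(2\pi)$, so that $q=e^{2\pi i\tau}$ and $|\RE\tau|\le\frac12$. The function $q^{-\sigma}G(q)$ is $1/\eta(\tau)$ or $\eta(2\tau)/\eta(\tau)^2$. Hence
\[\Phi(\tau):=(\IM\tau)^{-1/4}|q^{-\sigma}G(q)|\]
is invariant under $\Gamma=\mathrm{SL}_2(\Z)$ if $G=P$, and under $\Gamma=\Gamma_0(2)$ if $G=\ol P$. It suffices to bound $\Phi(\tau)$.

Choose a matrix in $\mathrm{SL}_2(\Z)$, with bottom row $(k,h)$, that maps $\tau$ to a point $\tau^*$ of the standard fundamental domain. Then
\[Y:=\IM\tau^*=\frac{\IM\tau}{|k\tau+h|^2}\ge\frac{\sqrt3}2,\]
and $k\ne0$ because $n$ is large. If $G=\ol P$ and $k$ is even, then $\Phi(\tau)=\Phi(\tau^*)\ll1$.

In all other cases $\tau$ is $\Gamma$-equivalent to $-1/\tau^*$ or to $-1/(\tau^*+1)$. At these points the value of $\rho$ is $Y/(2\pi)>\frac1{10}$, so part (i) gives $\Phi(\tau)\ll e^{gY/(2\pi)}$. Moreover, either $|k|=1$ or $|k|\ge\kappa$. If $|k|=1$, then $Y\le\IM\tau/|\tau|^2=2\pi\RE(1/t)$. If $|k|\ge\kappa$, then $Y\le1/(k^2\IM\tau)\le2\pi/(\kappa^2t_0)$. In both cases $Y/(2\pi)\le1/(\kappa^2t_0)$, as required.
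\end{proof}

\subsection{The Lambert series}
Near $q=1$, the series $\Lambda$ is the sum of two residues and a small Mordell-type integral.

\begin{Lem}\label{LemLambert}
Let $0<\theta\le\frac12$ and $\RE t=t_0$. Put $\chi=1$ if $\theta\le\theta_0+\frac1{12}$, and $\chi=0$ otherwise.
\begin{enumerate}[\rm(i)]
\item We have $\Lambda(\theta,t)\ll t_0^{-2}$.
\item On the major arc, we have
\[\Lambda(\theta,t)=\chi\,\frac{\sqrt\pi\,b(\theta)}{\gamma t}\sum_{r\ge0}e^{(\beta_r(\theta)-g)/t}+O\Big(t_0^{-1/2}e^{(g/\kappa^2-g)\rho}\Big),\]
where the first term is omitted if $\chi=0$.
\end{enumerate}
\end{Lem}

\begin{proof}
For $k\ne0$, \eqref{Kernel} gives $|K(kt)|\le\cosh(kt_0/2)/\sinh^2(kt_0/2)\ll(kt_0)^{-2}$. As $K(0)=1$, part (i) follows.

For (ii), put $\xi=\theta_0+\frac16$ if $\chi=1$, and $\xi=\theta_0$ if $\chi=0$. Then $\xi\le\frac13$, and $\pm\xi$ have distance at least $\frac1{12}$ from the set $\pm\theta+\Z$. Also $\beta_0(\xi)\le g/\kappa^2$ by \eqref{theta0}. We integrate the odd function
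\[f(x):=\frac{\pi}{\sin\pi x}\,e^{-stx^2}K(xt)\]
around the strip $|\IM x|\le2\pi\xi\rho$. The Gaussian factor makes the contribution of the ends vanish.

The residues at the integers add up to $\Lambda(\theta,t)$. The other poles lie at $x=2\pi i\psi/t$ with $\psi\in\pm\theta+\Z$, and such a point has imaginary part $2\pi\psi\rho$. Hence the strip contains the two poles $\pm2\pi i\theta/t$ if $\chi=1$, and none of these poles if $\chi=0$. The residue at each of the two is
\[-\frac\pi t\cdot\frac{\tan(\pi\theta)\cos(2\pi\epsilon\theta)\,e^{4\pi^2s\theta^2/t}}{\sinh(2\pi^2\theta/t)}.\]
Expanding $1/\sinh v=2\sum_{r\ge0}e^{-(2r+1)v}$ gives the stated main term.

By symmetry it remains to estimate the integral along the upper boundary. We parametrize it by $x=y+2\pi i\xi/t$ with $y\in\R$. There
\[\big|e^{-stx^2}\big|=e^{-st_0y^2+4\pi^2s\xi^2\rho}\qquad\text{and}\qquad|\sin\pi x|\gg e^{2\pi^2\xi\rho}.\]
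The point $xt$ runs over the line $2\pi i\xi+\R t$. The distance of this line from $2\pi i\psi$ is $2\pi|\xi-\psi|t_0/|t|\ge\pi/(6\kappa)$. Since $|\sinh v|\gg e^{|\RE v|}$ when $v$ stays a fixed distance away from $\pi i\Z$, formula \eqref{Kernel} shows that $K(xt)\ll1$. The integral is therefore $\ll t_0^{-1/2}e^{(\beta_0(\xi)-g)\rho}$, which completes the proof.
\end{proof}

\subsection{Sums of roots of unity}
The lower bound in the next lemma is the classical norm estimate; see \cite{KL,Myerson} for the question of how small such sums can really be.

\begin{Lem}\label{LemGalois}
Let $w\ne0$ be a weight modulo $c$.
\begin{enumerate}[\rm(i)]
\item Either $\theta_w=0$, or $\theta_w=1/d$ for a divisor $d\ge2$ of $c$. If $w$ is not exceptional, then $\theta_w\le1/d_0$.
\item If $m$ is the degree of $\Q(\cos2\pi\theta_w)$, then $m\le c/2$ and $|\hw(\theta_w)|\ge\|w\|^{1-m}$.
\end{enumerate}
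\end{Lem}

\begin{proof}
For $d\mid c$, the number $\hw(1/d)$ is an algebraic integer of $\Q(\cos(2\pi/d))$. Its conjugates are the numbers $\hw(j/d)$ with $(j,d)=1$, so these either all vanish or are all nonzero.

Suppose that $w$ is balanced, and let $d$ be the largest divisor of $c$ with $\hw(1/d)\ne0$. Every frequency at which $\hw$ is nonzero then has denominator at most $d$, whence $\theta_w=1/d$. If $d<d_0$, Fourier inversion expresses $w$ through functions of period less than $d_0$, so $w$ is exceptional. This proves (i).

For (ii), the norm of $\hw(\theta_w)$ is a nonzero integer, and each conjugate has absolute value at most $\|w\|$.
\end{proof}

\section{Asymptotics for $A(\theta;n)$}\label{Asymptotics}
We begin with an observation on the set $\cR(\theta)$. If $0<\theta<\theta_0$ and $(2r+1)\theta\ge\theta_0$, then $\beta_r(\theta)\le\beta_0(\theta_0)=g/\kappa^2$. Also $\beta_r(\theta)\le\beta_0((2r+1)\theta)$ for every $r$. Consequently
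\begin{equation}\label{Rset}
r\in\cR(\theta)\quad\Longrightarrow\quad(2r+1)\theta<\theta_0\quad\text{and}\quad2\sqrt{\beta_r(\theta)}\le\lambda\big((2r+1)\theta\big).
\end{equation}
Since $b(\theta)\asymp\theta$ for $0<\theta\le\frac14$, it follows that
\begin{equation}\label{Rsize}
b(\theta)\,|\cR(\theta)|\ll1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{ThmAsymp}]
In view of \eqref{Rsize}, we may assume that $n$ is large. Put $\cR(\theta)=\emptyset$ for $\theta\ge\theta_0$. By Lemma \ref{LemG}(ii), Lemma \ref{LemLambert}(i) and \eqref{saddle}, the minor arc contributes $O(ne^{\lambda_*\sqrt\nu})$ to \eqref{Cauchy}.

On the major arc, Lemma \ref{LemG}(i) and Lemma \ref{LemLambert}(ii) show that the integrand equals
\begin{equation}\label{integrand}
\chi\sqrt\pi\,b(\theta)\,t^{-1/2}\big(1+O(e^{-g\rho})\big)\sum_{r\ge0}e^{\nu t+\beta_r(\theta)/t}+O\big(e^{\nu t_0+g\rho/\kappa^2}\big).
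\end{equation}
The last term is $O(e^{\lambda_*\sqrt\nu})$ by \eqref{saddle} and \eqref{rho}. This settles the case $\chi=0$.

Now let $\chi=1$, so that $\theta\le\frac14$. Since $\rho\ge1$, for every $r_0\ge0$ we have
\[b(\theta)\sum_{r\ge r_0}e^{\beta_r(\theta)\rho}\ll\frac{\theta\,e^{\beta_{r_0}(\theta)\rho}}{1-e^{-4\pi^2\theta\rho}}\ll e^{\beta_{r_0}(\theta)\rho}.\]
Taking $r_0=0$ and using $\beta_0(\theta)\le g$, we see that the term $O(e^{-g\rho})$ in \eqref{integrand} contributes $O(t_0^{-1/2}e^{\nu t_0})$. Next let $r_0$ be the least index outside $\cR(\theta)$. Then $\beta_{r_0}(\theta)\le g/\kappa^2$, where for $\theta\ge\theta_0$ we use \eqref{theta0}. So the terms with $r\notin\cR(\theta)$ contribute $O(t_0^{-1/2}e^{\lambda_*\sqrt\nu})$. Both errors are admissible.

We are left with the integrals of $t^{-1/2}e^{\nu t+\beta/t}$ over the major arc, where $\beta=\beta_r(\theta)\in(0,g]$. We extend the arc to a Hankel contour $\mathcal H$ by attaching horizontal rays that run from its endpoints to the left. On these rays $|\IM t|=t_0\sqrt{\kappa^2-1}\ge t_0$, and therefore $\RE(1/t)\le1/(\kappa^2t_0)$. By \eqref{saddle}, the rays contribute $O(e^{\lambda_*\sqrt\nu})$ for each $r$, and by \eqref{Rsize} their total contribution is admissible.

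Finally, expanding $e^{\beta/t}$ and applying Hankel's formula, we find
\[\frac1{2\pi i}\int_{\mathcal H}t^{-1/2}e^{\nu t+\beta/t}\,dt=\sum_{j\ge0}\frac{\beta^j\nu^{j-1/2}}{j!\,\Gamma(j+\frac12)}=\frac{\cosh(2\sqrt{\beta\nu})}{\sqrt{\pi\nu}}.\]
The theorem follows.
\end{proof}

We record the form in which the theorem will mostly be used. Put
\[\theta_1:=\frac12\Big(\theta_0+\frac1{d_0}\Big)\qquad\text{and}\qquad\widetilde\lambda(\theta):=\lambda(\min\{\theta,\theta_1\}).\]

\begin{Lem}\label{LemBounds}
There is a constant $N_0\ge2$ such that, for $n\ge N_0$,
\begin{align}
|A(\theta;n)|&\ll\nu^{-1/2}e^{\widetilde\lambda(\theta)\sqrt\nu}&&\text{if }0<\theta\le\tfrac12,\label{upper}\\
A(\theta;n)&\gg\theta\,\nu^{-1/2}e^{\lambda(\theta)\sqrt\nu}&&\text{if }\tfrac1{4n}\le\theta\le\theta_1.\label{lower}
\end{align}
Moreover, $A(\theta;n)>0$ for all $0\le\theta\le\theta_1$ and $n\ge N_0$.
\end{Lem}

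\begin{proof}
All main terms in Theorem \ref{ThmAsymp} are positive. The one with $r=0$ is $\gg\theta\nu^{-1/2}e^{\lambda(\theta)\sqrt\nu}$, and by \eqref{Rsize} their sum is $\ll\nu^{-1/2}e^{\lambda(\theta)\sqrt\nu}$. As $\lambda(\theta_1)>\lambda_*$, the error term is $o(n^{-2}e^{\lambda(\theta_1)\sqrt\nu})$. This gives \eqref{upper} and \eqref{lower}.

If $0\le\theta<\frac1{4n}$, then $\cos2\pi m\theta>0$ for $|m|\le n$. Positivity is then clear from the definition of $A(\theta;n)$.
\end{proof}

\section{The inequalities}\label{Ineqs}
We first prove Theorem \ref{ThmSturm} and Corollary \ref{CorOrder}, and then turn to the lower bounds.

\begin{proof}[Proof of Theorem \ref{ThmSturm}]
Let $n\ge Cc^2\log^2(cB)$ with $C$ large, and note that $B\ge1$. Put $\vartheta=\theta_w$ if $\theta_w>0$, and $\vartheta=1/(d_0c)$ if $\theta_w=0$. By Lemma \ref{LemGalois}(i),
\[\frac1{4n}\le\frac1{d_0c}\le\vartheta\le\frac1{d_0}.\]
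Since $A(0;n)\ge A(\theta;n)$ for all $\theta$, we have $A(\theta_w;n)\ge A(\vartheta;n)$ in either case. By \eqref{lower}, the terms of \eqref{Fourier} with $j/c\equiv\pm\theta_w\pmod1$ therefore have the sign of $\hw(\theta_w)$. Their contribution to $cE_w(n)$ has absolute value
\begin{equation}\label{lead}
\gg c^{-1}|\hw(\theta_w)|\,\nu^{-1/2}e^{\lambda(\vartheta)\sqrt\nu}.
\end{equation}

In every other nonzero term, the distance from $j/c$ to the nearest integer is at least $\vartheta+\frac1{2c}$. By the concavity of $\lambda$,
\[\lambda(\vartheta)-\widetilde\lambda\Big(\vartheta+\frac1{2c}\Big)\ge\mu\min\Big\{\frac1{2c},\ \theta_1-\frac1{d_0}\Big\}\ge\frac\delta c\]
for a constant $\delta>0$. By \eqref{upper}, these terms contribute
\[\ll c\,\|w\|\,\nu^{-1/2}e^{(\lambda(\vartheta)-\delta/c)\sqrt\nu}\]
to $cE_w(n)$. The ratio of this to \eqref{lead} is $O(c^2Be^{-\delta\sqrt\nu/c})$, which is less than $1$ if $C$ is large enough. This proves \eqref{sign}.

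If $|w|\le H$, then Lemma \ref{LemGalois}(ii) gives $B\le(cH)^{c/2}$. Hence $\log(cB)\le c\log(cH)$, and the second assertion follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorOrder}]
Let $\mathbf 1_a$ be the indicator function of the class of $a$ modulo $c$. For $0\le a<a'\le c/2$, take $w=\mathbf 1_a+\mathbf 1_{-a}-\mathbf 1_{a'}-\mathbf 1_{-a'}$. This weight is balanced, and
\[\hw\Big(\frac1c\Big)=4\sin\frac{\pi(a'+a)}c\,\sin\frac{\pi(a'-a)}c\gg\frac1{c^2}.\]
As $c\ge d_0$, it is not exceptional, and $B\ll c^2$. So (i) follows from Theorem \ref{ThmSturm}.

If the numbers $\cN(a,c,n)$ are all equal, then $A(1/c;n)=0$. For $n\ge N_0$ this contradicts Lemma \ref{LemBounds}, which proves (ii).
\end{proof}

\subsection{Late sign changes}
From now on $c$ is a large prime, $m:=\frac{c-1}2$ and $\zeta:=e^{2\pi i/c}$. In particular, $3/c\le\theta_1$. Let $\mathfrak o$ be the ring of integers of $\Q(\zeta+\zeta^{-1})$. It has the integral basis $\zeta^a+\zeta^{-a}$, $1\le a\le m$, and discriminant $c^{m-1}$; see \cite{Washington}. For $x\in\mathfrak o$ and $1\le j\le m$, we write $x_j$ for the image of $x$ under $\zeta\mapsto\zeta^j$.

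If $w$ is a balanced weight modulo $c$ and $x=\hw(1/c)$, then \eqref{Fourier} becomes
\begin{equation}\label{FourierPrime}
E_w(n)=\frac2c\sum_{j=1}^mx_jA\Big(\frac jc;n\Big),
\end{equation}
and $x\ne0$ unless $w=0$.

\begin{proof}[Proof of Theorem \ref{ThmSharp}(i)]
Let $w\ne0$ be balanced with $|w|\le H$. Then $|x_j|\le cH$ for all $j$, and $|x_1|\ge(cH)^{1-m}$. By Lemma \ref{LemBounds}, the first term of \eqref{FourierPrime} dominates the sum of the others once $e^{\Delta\sqrt\nu}\ge c^3(cH)^m$. Hence
\[\sqrt{T(c,H)}\le\frac m\Delta\big(\log H+O(\log c)\big).\]
If $H<c^8$ there is nothing more to prove. So let $H\ge c^8$, and put $R:=H/(2c^2)$.

By Minkowski's theorem, there is a nonzero $\alpha\in\mathfrak o$ with
\[|\alpha_1|\le c^{\frac{m-1}2}R^{1-m}\le R\qquad\text{and}\qquad|\alpha_j|\le R\quad(2\le j\le m).\]
Its norm is at least $1$ in absolute value, so $|\alpha_2|\ge Rc^{-\frac{m-1}2}$.

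Next we adjust the signs. Express the vector $(c\sgn\alpha_1,\,-c\sgn\alpha_2,\,c,\dots,c)\in\R^m$ through the images of the integral basis, and round its coordinates to the nearest integers. Each entry of the vector changes by at most $m<c/2$. We obtain $\xi\in\mathfrak o$ with $c/2<|\xi_j|<3c/2$ for all $j$, and with $\alpha_1\xi_1>0>\alpha_2\xi_2$. The element $x:=c\alpha\xi$ then satisfies
\begin{equation}\label{xprops}
x_1>0>x_2,\qquad\frac{|x_2|}{x_1}\ge\Big(\frac Rc\Big)^m,\qquad|x_j|\le\min\{H,\ c^m|x_2|\}\quad(1\le j\le m).
\end{equation}

The values $\hw(1/c)$ of the balanced weights form the group generated by the numbers $\zeta^a+\zeta^{-a}-2$, $1\le a\le m$. These generators have sum $-c$, so the group contains $c\mathfrak o$. Hence $x=\hw(1/c)$ for some balanced weight $w$. By Fourier inversion, $|w|\le\max_j|x_j|\le H$.

Since $x_1>0$, we have $E_w(n)>0$ for all large $n$. On the other hand, $\lambda(2/c)-\lambda(3/c)\ge\Delta$ by concavity. By Lemma \ref{LemBounds} and \eqref{xprops}, the sum of the terms with $j\ne2$ in \eqref{FourierPrime}, divided by the negative term with $j=2$, is
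\[\ll c\Big(\frac cR\Big)^me^{\Delta\sqrt\nu}+c^{m+2}e^{-\Delta\sqrt\nu}.\]
Therefore $E_w(n)<0$ whenever $c^{2m}\le e^{\Delta\sqrt\nu}\le(R/c^2)^m$. As $R/c^2\ge c^3$, the largest $n$ that satisfies the second inequality also satisfies the first. It follows that
\[\sqrt{T(c,H)}\ge\frac m\Delta\log\frac H{2c^4},\]
which completes the proof.
\end{proof}

This construction needs large coefficients. For $H=1$ we argue indirectly. Without late sign changes, the pigeonhole principle would produce a weight for which $E_w(n)$ is small at many values of $n$ at once. An argument of the kind familiar from Tur\'an's power sum method \cite{Turan} then shows that too many conjugates of $\hw(1/c)$ are small.

\begin{proof}[Proof of Theorem \ref{ThmSharp}(ii)]
The upper bound is contained in Theorem \ref{ThmSturm}. For the lower bound, put
\[J:=\lceil4\log c\rceil,\qquad\cP:=\{(j,r):j\ge1,\ r\ge0,\ (2r+1)j\le J\},\qquad M:=|\cP|\le J^2.\]
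We write $X\lesssim Y$ for $|X|\le c^{O(J^2)}Y$.

Choose integers $n_0<\dots<n_{M-1}$ such that the numbers $\nu_i=n_i-\sigma$ satisfy
\[\sqrt{\nu_i}=y+\omega i,\qquad\text{where}\quad y=\frac{mc\log2}{\mu J}+O(1).\]
For overpartitions we take consecutive squares, with $\omega=1$. For partitions we take $n_i=(23v^2+1)/24$ for consecutive $v\equiv1\pmod6$, with $\omega=6\sqrt{23/24}$. Note that $n_0\asymp c^4/\log^2c$ and $e^{\mu Jy/c}\asymp2^m$. Put $Z:=2^{-m}e^{\lambda(0)y}$.

Consider the subsets $S\subset\{1,\dots,m\}$ of size $\lfloor m/2\rfloor$, of which there are at least $2^m/(m+1)$. Let $\cN_S(n):=\sum_{a\in S}\cN(a,c,n)$. Suppose, for a contradiction, that for any two such subsets the sign of $\cN_S(n)-\cN_{S'}(n)$ is the same at all the points $n_i$.

\smallskip
\textit{Step 1: a weight which is small at every $n_i$.} List the subsets in non-decreasing order of $\cN_S(n_0)$. By our assumption, the list is then in non-decreasing order of $\cN_S(n_i)$ for every $i$. Moreover,
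\[0\le\cN_S(n_i)\le A(0;n_i)\ll e^{\lambda(0)\sqrt{\nu_i}}\lesssim e^{\lambda(0)y},\]
as we see by letting $\theta\to0$ in \eqref{upper}. The differences $\cN_S(n_i)-\cN_{S'}(n_i)$, where $S$ is the successor of $S'$ in the list, are nonnegative. Their sum over all such pairs and all $i$ is $\lesssim e^{\lambda(0)y}$. Hence there is one pair for which all $M$ differences are $\lesssim Z$.

For this pair let $w=\sum_{a\in S}(\mathbf 1_a+\mathbf 1_{-a})-\sum_{a\in S'}(\mathbf 1_a+\mathbf 1_{-a})$. This is a nonzero balanced weight with $|w|\le1$, and
\begin{equation}\label{small}
E_w(n_i)\lesssim Z\qquad(0\le i<M).
\end{equation}
Put $x=\hw(1/c)$. Then $x\ne0$, and $|x_j|\le c$ for all $j$.

\smallskip
\textit{Step 2: reduction to a power sum.} For $r\in\cR(j/c)$, write $\lambda_{j,r}:=2\sqrt{\beta_r(j/c)}$. Since $c$ is large, this is defined for all $(j,r)\in\cP$. For the pairs outside $\cP$, \eqref{Rset} gives
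\[\lambda_{j,r}\le\lambda(J/c)\le\lambda(0)-\mu J/c.\]
Inserting Theorem \ref{ThmAsymp} into \eqref{FourierPrime} and using \eqref{Rsize}, we obtain
\[\sqrt\nu\,E_w(n)=\frac1c\sum_{(j,r)\in\cP}b\Big(\frac jc\Big)x_je^{\lambda_{j,r}\sqrt\nu}+O\Big(c\,e^{(\lambda(0)-\mu J/c)\sqrt\nu}\Big).\]
At $n=n_i$ the error term is $\lesssim Z$, by our choice of $y$. With $u_{j,r}:=e^{\omega\lambda_{j,r}}$, it follows from \eqref{small} that
\begin{equation}\label{powersum}
\sum_{(j,r)\in\cP}b\Big(\frac jc\Big)x_je^{\lambda_{j,r}y}\,u_{j,r}^{\,i}\lesssim Z\qquad(0\le i<M).
\end{equation}

\smallskip
\textit{Step 3: isolating the conjugates.} The number
\[\frac{c^2}{\pi^2}\Big(\beta_r\Big(\frac jc\Big)-g\Big)=4sj^2-2c(2r+1)j\]
is an integer, and $4s\in\{2,4,6\}$. Since $c$ is a large prime and $1\le j<c/2$, the residue of this integer modulo $c$ determines $j$. Its value then determines $r$. The $M$ numbers $u_{j,r}$ are therefore distinct, with mutual distances $\gg c^{-2}$. They are also bounded.

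Fix $j\le J$, and consider the polynomial $\prod(X-u_{j',r'})$, the product being over all $(j',r')\in\cP$ other than $(j,0)$. It has degree $M-1$ and coefficients $\lesssim1$. Its value at $u_{j,0}$ is at least $c^{-3M}$ in absolute value. Combining the estimates \eqref{powersum} with its coefficients removes every term but the one indexed by $(j,0)$. As $b(j/c)\gg1/c$, we get
\[x_je^{\lambda(j/c)y}\lesssim Z.\]
Now $\lambda(j/c)=\lambda(0)-\mu j/c+O(J^2/c^2)$ and $y\ll c^2$. Hence
\[x_j\lesssim2^{-m}e^{\mu jy/c}\lesssim2^{-m(1-j/J)}\qquad(1\le j\le J).\]

\smallskip
\textit{Step 4: the norm.} We use this bound for $j\le J$, and the bound $|x_j|\le c$ for $j>J$. This gives
\[1\le\prod_{j=1}^m|x_j|\le c^{O(J^3)}\,2^{-m(J-1)/2}\,c^m.\]
Since $2\log2>\frac43$, we have $2^{(J-1)/2}\ge c^{4/3}$ for large $c$. The right-hand side is thus at most $c^{O(\log^3c)-m/3}<1$, a contradiction.

So there are sets $S$ and $S'$ for which $\cN_S-\cN_{S'}$ does not have the same sign at all the $n_i$. At one of these points it fails to have its eventual sign, and $n_i\gg c^4/\log^2c$.
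\end{proof}

\begin{thebibliography}{99}
\bibitem{AG} G. E. Andrews and F. G. Garvan, Dyson's crank of a partition, \textit{Bull. Amer. Math. Soc.} \textbf{18} (1988), 167--171.
\bibitem{AL} G. E. Andrews and R. Lewis, The ranks and cranks of partitions moduli $2$, $3$, and $4$, \textit{J. Number Theory} \textbf{85} (2000), 74--84.
\bibitem{ASD} A. O. L. Atkin and P. Swinnerton-Dyer, Some properties of partitions, \textit{Proc. London Math. Soc. (3)} \textbf{4} (1954), 84--106.
\bibitem{B} K. Bringmann, Asymptotics for rank partition functions, \textit{Trans. Amer. Math. Soc.} \textbf{361} (2009), 3483--3500.
\bibitem{BD} K. Bringmann and J. Dousse, On Dyson's crank conjecture and the uniform asymptotic behavior of certain inverse theta functions, \textit{Trans. Amer. Math. Soc.} \textbf{368} (2016), 3141--3155.
\bibitem{BK} K. Bringmann and B. Kane, Inequalities for differences of Dyson's rank for all odd moduli, \textit{Math. Res. Lett.} \textbf{17} (2010), 927--942.
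\bibitem{BJoy} K. Bringmann and J. Lovejoy, Dyson's rank, overpartitions, and weak Maass forms, \textit{Int. Math. Res. Not. IMRN} (2007), Art. ID rnm063.
\bibitem{C1} A. Ciolan, Ranks of overpartitions: asymptotics and inequalities, \textit{J. Math. Anal. Appl.} \textbf{480} (2019), 123444.
\bibitem{C2} A. Ciolan, Inequalities between overpartition ranks for all moduli, \textit{Ramanujan J.} \textbf{58} (2022), 463--489.
\bibitem{CL} S. Corteel and J. Lovejoy, Overpartitions, \textit{Trans. Amer. Math. Soc.} \textbf{356} (2004), 1623--1635.
\bibitem{DM} J. Dousse and M. H. Mertens, Asymptotic formulae for partition ranks, \textit{Acta Arith.} \textbf{168} (2015), 83--100.
\bibitem{Dyson} F. J. Dyson, Some guesses in the theory of partitions, \textit{Eureka} \textbf{8} (1944), 10--15.
\bibitem{Garvan} F. G. Garvan, New combinatorial interpretations of Ramanujan's partition congruences mod $5$, $7$ and $11$, \textit{Trans. Amer. Math. Soc.} \textbf{305} (1988), 47--77.
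\bibitem{JZZ} K. Q. Ji, H. W. J. Zhang and A. X. H. Zhao, Ranks of overpartitions modulo $6$ and $10$, \textit{J. Number Theory} \textbf{184} (2018), 235--269.
\bibitem{Kane} D. M. Kane, Resolution of a conjecture of Andrews and Lewis involving cranks of partitions, \textit{Proc. Amer. Math. Soc.} \textbf{132} (2004), 2247--2256.
\bibitem{KL} S. V. Konyagin and V. F. Lev, On the distribution of exponential sums, \textit{Integers} \textbf{0} (2000), A1.
\bibitem{Lovejoy} J. Lovejoy, Rank and conjugation for the Frobenius representation of an overpartition, \textit{Ann. Comb.} \textbf{9} (2005), 321--334.
\bibitem{LO} J. Lovejoy and R. Osburn, Rank differences for overpartitions, \textit{Q. J. Math.} \textbf{59} (2008), 257--273.
\bibitem{Mao} R. Mao, Ranks of partitions modulo $10$, \textit{J. Number Theory} \textbf{133} (2013), 3678--3702.
\bibitem{Myerson} G. Myerson, How small can a sum of roots of unity be?, \textit{Amer. Math. Monthly} \textbf{93} (1986), 457--459.
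\bibitem{Sturm} J. Sturm, On the congruence of modular forms, in \textit{Number theory (New York, 1984--1985)}, Lecture Notes in Math. \textbf{1240}, Springer, 1987, 275--280.
\bibitem{Turan} P. Tur\'an, \textit{On a new method of analysis and its applications}, Wiley, New York, 1984.
\bibitem{Washington} L. C. Washington, \textit{Introduction to cyclotomic fields}, second edition, Graduate Texts in Mathematics \textbf{83}, Springer, 1997.
\bibitem{ZR} J. M. Zapata Rol\'on, Asymptotics of crank generating functions and Ramanujan congruences, \textit{Ramanujan J.} \textbf{38} (2015), 147--178.
\end{thebibliography}
\end{document}
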